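# Exact competitive ratios for online car-sharing with many stations and arbitrary rental periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online car-sharing, an operator with $k$ cars must accept or reject each booking immediately. Liang, Lai, Chen and Iwama solved the case of two stations and one rental period, and singled out general rental periods as an important open direction. We determine the optimal randomized competitive ratio, for every $k$, in two general settings. For $m$ equidistant stations, unit rentals and returns to any station, it is the $m$-step Fibonacci constant. For networks of diameter at most $D$, with rentals of $1$ to $L$ time units paid by duration, the worst-case ratio is exactly $D+H_L$ under fixed booking times and exactly $D+2H_L-1$ under flexible booking times. Deterministic algorithms approach all these ratios as the fleet grows.

## 1. Introduction

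### 1.1 The model

A *network* is a finite set $V$ of stations with an integer-valued metric $d$ of travel times. Let $D\ge1$ be an integer upper bound on its diameter.

A *request* $r=(u_r,v_r,s_r,\ell_r)$ takes a car from $u_r$ at the integer time $s_r$ and returns it to $v_r$ at time $e_r=s_r+\ell_r$. Its *length* $\ell_r\in\{1,\dots,L\}$ is at least $d(u_r,v_r)$. It is a *round trip* if $u_r=v_r$. Accepting it earns a fare $w(\ell_r)>0$.

Empty moves take time but cost nothing. Thus a car can serve $r'$ after $r$ exactly when
$$e_r+d(v_r,u_{r'})\le s_{r'},$$
which we write $r\prec r'$. This is a strict partial order, and the accepted requests must form a union of $k$ chains.

Requests arrive one at a time and are accepted or rejected irrevocably. Each is booked at least $D$ time units before it starts, which extends the lead-time assumption of [1]. Bookings begin at time $0$, so the initial positions of the cars do not matter. There are three booking models.

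* **Fixed.** All lead times are equal, so requests arrive in nondecreasing order of start time.
* **Batch.** As in the fixed model, but requests with the same start time are decided together.
* **Flexible.** Lead times vary, so requests may arrive in any order.

An algorithm is *$c$-competitive* if $\mathrm{OPT}\le c\,\mathbb E[\mathrm{ALG}]+b$ on every request sequence, with $b$ independent of the sequence. Our upper bounds have $b=0$, and our lower bounds allow any $b$. We write $H_L=\sum_{i=1}^L1/i$.

### 1.2 Previous results

**Two stations.** For one-way unit rentals, Luo, Erlebach and Xu [2] proved the tight ratios $3/2$ (fixed booking, $3\mid k$) and $5/3$ (flexible booking, $5\mid k$). Liang et al. [1] determined the deterministic ratio for all $k\ge2$ in the fixed and batch models. They also gave the randomized ratios $3/2$ and $4/3$.

**Stars.** When every ride starts or ends at one hub, Luo, Erlebach and Xu [3] obtained ratio $2$ for unit travel times and even $k$. For travel times in $[1,L]$ and $k\ge\lceil\log L\rceil$ they obtained $O(\log L)$. They proved matching deterministic lower bounds.

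**General networks.** For maximizing the number of rides, Liu, Luo, Xu and Zhang [4] gave an $O(L)$-competitive algorithm and lower bounds growing with $L$, the ratio of the longest to the shortest ride.

**One station.** This is online interval scheduling [5, 6]. For fares equal to lengths, Ekbatani et al. [7] prove a lower bound of $H_L$. They also prove an upper bound of $H_L+2$ for large capacities, in a more general assignment model without travel. Nekouyan et al. [8] give an order-optimal ratio for every $k$.

To our knowledge, no exact randomized ratio was known for car-sharing with more than two stations.

### 1.3 New results

Let $\varphi_m$ be the unique positive solution of
$$\varphi^{-1}+\varphi^{-2}+\dots+\varphi^{-m}=1.$$
Then $\varphi_1=1$, $\varphi_2=1.618\ldots$ is the golden ratio, $\varphi_3=1.839\ldots$, and in general $\varphi_m=2-\varphi_m^{-m}$.

**Theorem 1 (any number of stations).** Let $D=L=1$, with $m\ge2$ stations and any $k\ge1$. The optimal randomized competitive ratio is exactly $\varphi_m$ under fixed booking and exactly $2-1/m$ under batch booking.

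If round trips are forbidden, these ratios lie in $[\varphi_{m-1},\varphi_m]$ and $[2-\frac1{m-1},\,2-\frac1m]$, respectively.

**Theorem 2 (arbitrary networks and rental periods).** Let $w(\ell)=\ell$. For all $D,L,k\ge1$, the supremum of the optimal randomized ratio over networks of diameter at most $D$ is exactly
$$D+H_L\quad\text{(fixed booking)},\qquad D+2H_L-1\quad\text{(flexible booking)}.$$
The lower bounds use no round trips. For $L\le D$ they hold even if every length must equal the travel time.

**Theorem 3 (other fares).** One algorithm is $(D+2H_L-1)$-competitive under flexible booking, simultaneously for all fares with $w(\ell)$ nondecreasing and $w(\ell)/\ell$ nonincreasing. For $w\equiv1$ and every $k$, the worst-case randomized ratio is at least $\max\{D+1,\ 1+\frac12\lfloor\log_2L\rfloor\}$, even under fixed booking.

The ratio for counting rides is therefore $\Theta(D+\log L)$. When $D=L$ it is $L+O(\log L)$, with optimal leading constant.

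The next theorem shows that the logarithmic ratio for stars does not extend even to paths, however large the fleet.

**Theorem 4 (small networks).** Let $L=1$, with fixed booking and any $k$. On a path of $D$ unit edges, every randomized algorithm has ratio $\Omega(D^{1-\log_43})=\Omega(D^{0.207})$. For every $\varepsilon>0$, some networks of diameter at most $D$ with $D^{O_\varepsilon(1)}$ stations force ratio $\Omega(D^{1-\varepsilon})$.

**Theorem 5 (deterministic algorithms).**

1. The upper bounds of Theorem 1 are achievable deterministically up to a factor $1+2m^2/k$.
2. Let $D=L=1$, with fixed booking and round trips allowed. If $k\le2^m-2$, the optimal deterministic ratio is exactly $2$.
3. If $k>K:=L(L+D)$, the upper bounds of Theorems 2 and 3 are achievable deterministically up to a factor $k/(k-K)$.

## 2. Equidistant stations: proof of Theorem 1

### 2.1 Reduction to one stage

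Normalize the fare to $1$. *Stage $t$* consists of the requests starting at time $t$. The *state* before stage $t$ is the vector $x$, where $x_v$ counts the accepted requests of stage $t-1$ that end at $v$. Those cars are pinned to their stations. The other $k-|x|$ cars are *floating*, in the terminology of [1]. Stage $t$ is decided by time $t-1$, so floating cars can be sent anywhere.

A set of stage-$t$ requests, $b_u$ of which start at $u$, can be served exactly when $\sum_u(b_u-x_u)^+\le k-|x|$. Equivalently,
$$\sum_u\max(b_u,x_u)\le k.\tag{1}$$
These are the sets that can be matched to distinct available cars, so they are the independent sets of a transversal matroid. Requests two or more stages apart are always compatible, so there are no other constraints.

Fix the request sequence. Let $\Phi_t(x)$ be the largest number of requests from stages $t,t+1,\dots$ that can be served from state $x$.

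**Lemma 6.** For any states $g$ and $o$,
$$\Phi_t(g)\ge\Phi_t(o)-\sum_v(g_v-o_v)^+.$$

*Proof.* Take an optimal solution from $o$, with origin vector $b$ in stage $t$. By (1),
$$\sum_u\max(b_u,g_u)\le k+\sum_u(g_u-o_u)^+.$$
While the left side exceeds $k$, some $u$ has $b_u>g_u$, because $|g|\le k$. Dropping a stage-$t$ request from $u$ lowers the left side by one. Dropping requests preserves (1) in later stages. ∎

For a set $A$ of requests in one stage, let $A_v$ be those ending at $v$. For $\rho\ge1$ define
$$S_\rho(G,O)=(\rho-1)|G|+\sum_v\min(|G_v|,|O_v|).$$

Suppose the algorithm accepts $G$ in stage $t$ from state $x$. Let $O$ be the stage-$t$ part of a solution attaining $\Phi_t(x)$. Let $g,o$ be the destination vectors of $G,O$. Since $\sum_v(g_v-o_v)^+=|G|-\sum_v\min(g_v,o_v)$, Lemma 6 gives
$$\rho|G|+\Phi_{t+1}(g)\ \ge\ \Phi_t(x)+S_\rho(G,O)-|O|.\tag{2}$$
The set $O$ depends on $x$ and the fixed sequence, but not on the random choices made in stage $t$. Taking expectations and summing over stages proves the following.

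**Lemma 7.** Suppose that for every state, every sequence of requests in a stage, and every independent set $O$ of those requests, the accepted set $G$ satisfies $\mathbb E\,S_\rho(G,O)\ge|O|$. Then the algorithm is $\rho$-competitive.

### 2.2 The algorithms

Let $\rho=\varphi_m$ and $q=\rho-1$. The weights $\mu(Q)=q^{|Q|}\rho^{-m}$ form a probability distribution on the subsets $Q\subseteq V$.

> **Algorithm OPEN.** In each stage, independently choose a nonempty set $R\subseteq V$ with probability $\mu(R)/q$. Accept a request if its destination is in $R$ and adding it preserves (1).

These probabilities sum to
$$\frac{1-\rho^{-m}}{\rho-1}=\sum_{i=1}^m\rho^{-i}=1.$$
Equivalently, each station is opened independently with probability $1-1/\rho$, conditioned on at least one being open.

Let $\operatorname{rk}$ be the rank function of the stage matroid. Let $E_Q$ be the set of all requests in the stage with destination in $Q$, and put $f(Q)=\operatorname{rk}(E_Q)$. Whatever the arrival order, $G$ is a basis of $E_R$. Since $f(\emptyset)=0$,
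$$q\,\mathbb E|G|=\sum_Q\mu(Q)f(Q).\tag{3}$$

For $v\in R$, the set $G\setminus G_v$ is an independent subset of $E_{R-v}$. Hence $|G_v|\ge f(R)-f(R-v)$. For $v\notin Q$, the probability that $R=Q+v$ is exactly $\mu(Q)$. Therefore
$$\mathbb E\min(|G_v|,|O_v|)\ge\sum_{Q\not\ni v}\mu(Q)\min\{f(Q+v)-f(Q),\,|O_v|\}.\tag{4}$$

For each $Q$, independence of $O$ and submodularity of the rank give
$$
\begin{aligned}
|O|\le\operatorname{rk}(E_Q\cup O)
&\le f(Q)+\sum_{v\notin Q}\big(\operatorname{rk}(E_Q\cup O_v)-f(Q)\big)\\
&\le f(Q)+\sum_{v\notin Q}\min\{f(Q+v)-f(Q),\,|O_v|\}.
\end{aligned}
$$
Averaging over $Q\sim\mu$ and applying (3) and (4) yields $|O|\le\mathbb E\,S_\rho(G,O)$. By Lemma 7, OPEN is $\varphi_m$-competitive.

In the batch model, choose a station $v$ uniformly at random. Take a basis of $E_{\{v\}}$ and extend it to a basis $G$ of the whole stage. Then $|G|\ge|O|$ and $|G_v|\ge|O_v|$. For $\rho=2-1/m$,
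$$\mathbb E\,S_\rho(G,O)\ge(1-1/m)|O|+|O|/m=|O|.$$
Lemma 7 again applies.

### 2.3 Matching lower bounds

Fix a randomized algorithm and let $\rho=\varphi_m$. We construct a $T$-stage sequence using only expectations, so it does not depend on the algorithm's random choices.

All requests in stage $t$ start at one station $u_t$, with $u_1$ arbitrary. Let $a_t$ be the expected number of cars that are floating or pinned at $u_t$ before that stage. Thus $a_1=k$.

List the stations as $v_1,\dots,v_m$. Consider presenting $k$ requests to $v_1$, then $k$ requests to $v_2$, and so on. Let $X_j$ be the expected number accepted from the first $j$ groups. Then $X_0=0$ and $X_m\le a_t$. Some $j$ satisfies
$$\rho X_j-X_{j-1}\le a_t.\tag{5}$$
Otherwise $X_j>(a_t+X_{j-1})/\rho$ for all $j$, which gives $X_m>a_t\sum_{i=1}^m\rho^{-i}=a_t$.

End the stage after such a group $j$, and put $u_{t+1}=v_j$. Because the algorithm is online, this truncation does not change $X_1,\dots,X_j$. Now $a_{t+1}=k-X_{j-1}$, so (5) gives
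$$\rho X_j+a_{t+1}\le k+a_t.$$
Summing over stages gives $\rho\,\mathbb E[\mathrm{ALG}]\le k(T+1)$. The optimum earns $kT$ by sending all cars along $u_1,u_2,\dots$. Letting $T\to\infty$ proves the bound.

In the batch model, present all $m$ groups. Let $X\le a_t$ be the expected number accepted. Choose as $u_{t+1}$ a destination with the fewest expected acceptances. Then $a_{t+1}\le k-(1-1/m)X$, so
$$(2-1/m)X+a_{t+1}\le k+a_t.$$
The same summation applies.

If round trips are forbidden, run both constructions with the $m-1$ destinations other than $u_t$. This completes the proof of Theorem 1. ∎

## 3. Algorithms for arbitrary networks

A request $r$ *covers* the time slots $s_r,\dots,e_r-1$. Its *padded interval* is
$$J_r=\{s_r,\dots,e_r+D-1\}.$$
Call a set of requests *safe* if every slot lies in at most $k$ of their padded intervals.

A safe set can be served in real time. At time $s_r-D$, when $r$ has already been booked, reserve any unreserved car for $[s_r-D,e_r)$ and send it to $u_r$. These reservations are the padded intervals shifted by $-D$, so a car is always available. Both algorithms below accept safe sets.

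Let $n(z)$ be the minimum of $k$ and the number of input requests covering slot $z$. Any feasible solution has at most $n(z)$ requests covering $z$.

### 3.1 Fixed booking: ratio $D+H_L$

Let $w(\ell)=\ell$ and $\rho=D+H_L$. We accept requests in proportion to the new time they cover, in the spirit of [5, 6].

Each car $c$ has a *frontier* $f_c$, initially $0$. An arriving request $r$ is *offered* to a car $c$ with the smallest frontier, with ties broken deterministically. Its *new slots* are the slots $z\ge f_c$ that it covers. Let $\Delta_r$ be their number. We then set $f_c\leftarrow\max(f_c,e_r)$, whether or not $r$ is accepted. None of this uses randomness.

**Lemma 8.** $\sum_r\Delta_r=\sum_zn(z)\ge\mathrm{OPT}$.

*Proof.* By induction, the frontiers are the $k$ largest end times seen so far, padded with zeros. Suppose $r$ covers $z$. Earlier requests start no later than $r$, so an earlier request covers $z$ exactly when its end time exceeds $z$. Thus $z$ is new for $r$ exactly when fewer than $k$ earlier requests cover it. It follows that $z$ is new for exactly $n(z)$ requests. The inequality holds because each accepted request earns one unit per covered slot. ∎

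**Lemma 9.** For every car $c$ and slot $t$,
$$\sum_{r\text{ offered to }c,\ t\in J_r}\frac{\Delta_r}{\ell_r}\le D+H_L.$$

*Proof.* The earliest-arriving request in the sum contributes at most $1$. Its padded interval contains $t$, so afterwards $f_c\ge t-D+1$. The new slots of the remaining requests are therefore distinct and at least $t-D+1$.

Charge $1/\ell_r$ to each new slot of each remaining request $r$. Each of the $D-1$ slots $t-D+1,\dots,t-1$ receives at most $1$. If $r$ covers $t+j$ with $j\ge0$, then $\ell_r\ge j+1$ because $s_r\le t$. So the slots from $t$ onward receive at most $H_L$ in total. The sum is at most $1+(D-1)+H_L$. ∎

Put $p_r=\Delta_r/(\rho\ell_r)$. Let $\mathcal B_r$ be the set of earlier requests $r'$ offered to the same car as $r$ with $s_r\in J_{r'}$. Put $b_r=\sum_{r'\in\mathcal B_r}p_{r'}$. Lemma 9 with $t=s_r$ gives $b_r+p_r\le1$.

> **Algorithm FRONTIER.** Reject $r$ if $p_r=0$ or some request in $\mathcal B_r$ was accepted. Otherwise accept it with probability $p_r/(1-b_r)$.

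The padded intervals accepted on each car are disjoint, so the accepted set is safe. In particular, at most one member of $\mathcal B_r$ is accepted, since all their padded intervals contain $s_r$.

We claim that every $r$ is accepted with probability $p_r$. If this holds for earlier requests, then some member of $\mathcal B_r$ is accepted with probability exactly $b_r$, and the claim follows for $r$. Lemma 8 now gives
$$\mathbb E[\mathrm{ALG}]=\sum_rp_r\ell_r=\frac1\rho\sum_r\Delta_r\ge\frac{\mathrm{OPT}}\rho.$$

### 3.2 Flexible booking: ratio $D+2H_L-1$

Let $w(\ell)$ be nondecreasing and $w(\ell)/\ell$ nonincreasing. Define
$$\pi_\theta=\frac1\theta-\frac1{\theta+1}\quad(1\le\theta<L),\qquad\pi_L=\frac1L,\qquad P_\theta=D+2\theta-1.$$
Then $\sum_{\theta\ge\ell}\pi_\theta=1/\ell$, so $\sum_\theta\pi_\theta=1$ and $\sum_\theta\theta\pi_\theta=H_L$. Consequently
$$\rho:=\sum_\theta\pi_\theta P_\theta=D+2H_L-1.$$

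> **Algorithm MARK.** Initially choose a pair $(\theta,j)$ with $1\le\theta\le L$ and $0\le j<P_\theta$, giving each pair probability $\pi_\theta/\rho$. Mark the slots congruent to $j$ modulo $P_\theta$. For each marked slot, accept the first $k$ requests of length at most $\theta$ that cover it. Reject all other requests.

A request accepted for the marked slot $z$ has its padded interval inside
$$\{z-\theta+1,\dots,z+\theta-1+D\}.$$
These windows have $P_\theta$ slots each, so they are disjoint for different marks. Thus the accepted set is safe, and each accepted request covers exactly one mark.

Fix a slot $z$, and let $\ell_{z,1}\le\dots\le\ell_{z,n(z)}$ be the lengths of the $n(z)$ shortest requests covering it. Suppose the threshold is $\theta$ and $z$ is marked, an event of probability $\pi_\theta/\rho$. Then exactly $|\{i:\ell_{z,i}\le\theta\}|$ requests are accepted for $z$. Since $w$ is nondecreasing, they earn at least $\sum_{i:\ell_{z,i}\le\theta}w(\ell_{z,i})$. Hence
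$$\mathbb E[\mathrm{ALG}]\ge\sum_z\sum_\theta\frac{\pi_\theta}\rho\sum_{i:\ell_{z,i}\le\theta}w(\ell_{z,i})=\frac1\rho\sum_z\sum_{i=1}^{n(z)}\frac{w(\ell_{z,i})}{\ell_{z,i}}.$$

Now spread the fare of each request in an optimal solution evenly over its slots. Since $w(\ell)/\ell$ is nonincreasing, slot $z$ receives at most $\sum_iw(\ell_{z,i})/\ell_{z,i}$. Therefore $\mathbb E[\mathrm{ALG}]\ge\mathrm{OPT}/\rho$.

This proves the upper bounds in Theorems 2 and 3.

## 4. Lower bounds for networks

We construct finite random inputs with $\mathbb E[\mathrm{OPT}]\ge\alpha$ on which every online algorithm earns at most $\beta$ in expectation. This gives the lower bound $\alpha/\beta$. Independent repetitions, well separated in time, remove any additive constant. Times below are specified up to translation.

We use only the fact that a feasible solution contains at most $k$ members of any antichain. The bounds therefore hold even if the algorithm postpones assigning cars to accepted requests. Note that identical copies of a request are incomparable.

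### 4.1 A hidden antichain

The following recursion is modelled on that of Bartal, Fiat and Leonardi [9] for online graph problems, where the exponent $1-\log_43$ also appears.

Fix an integer $B\ge2$. A *fork* of depth $0$ is a single potential request. A fork of depth at most $h$ is either a single request or a union of disjoint forks $F_1,\dots,F_B,S_1,\dots,S_B$, each of depth at most $h-1$, such that:

* **(a)** every request in $\bigcup_jF_j$ starts strictly before every request in $\bigcup_jS_j$;
* **(b)** requests in different *branches* $F_j\cup S_j$ are incomparable;
* **(c)** $r\prec r'$ whenever $r\in F_j$ and $r'\in S_j$.

A *sample* of a single request is that request. A sample of a composite fork consists of samples of all the $F_j$ and of one $S_{j^*}$, with $j^*$ uniform in $\{1,\dots,B\}$. All choices are independent. We present the sample in order of start time, breaking ties in a fixed order, with $k$ copies of each request.

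**Lemma 10.** A sample of a fork of depth at most $h$ can be generated together with a random antichain $C$ having the following property. Conditional on the sequence up to and including any presented request, that request belongs to $C$ with probability at least
$$p=\left(\frac B{B+1}\right)^h.$$

*Proof.* For a single request, let $C$ consist of its $k$ copies. For a composite fork, toss an independent coin and set
$$
C=\begin{cases}
\bigcup_jC(F_j)&\text{with probability }\frac1{B+1},\\[2pt]
C(S_{j^*})\cup\bigcup_{j\ne j^*}C(F_j)&\text{with probability }\frac B{B+1}.
\end{cases}
$$
This uses one part of each branch, so $C$ is an antichain by (b) and induction.

Condition on a prefix ending in $r$. The request $r$ belongs to $C$ exactly when its part is retained at every composite fork above it in the recursion. There are at most $h$ such forks, and all their coins are independent of the prefix.

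If $r$ lies in a part $S_j$ of such a fork, then $j^*=j$, and the part is retained with probability $B/(B+1)$.

Now consider the forks in which $r$ lies in a part $F_j$. By (a), their indices $j^*$ affect only requests starting after $r$. These indices therefore remain independent and uniform under the conditioning. At each such fork the part is retained with probability
$$\frac1{B+1}+\frac B{B+1}\left(1-\frac1B\right)=\frac B{B+1}.$$
The retention events are conditionally independent, which proves the lemma. ∎

An online decision depends only on the current prefix and the algorithm's own randomness. So on any input with an antichain as in Lemma 10, the accepted set $A$ satisfies
$$p\,\mathbb E|A|\le\mathbb E|A\cap C|\le k.\tag{6}$$

We combine this with the standard harmonic stopping distribution (compare [7]). Suppose such an input consists of consecutive blocks $1,\dots,L$, where every request in block $\ell$ has length at most $\ell$. Stop after block $\Lambda$, chosen independently with $\Pr(\Lambda\ge\ell)=1/\ell$ for $1\le\ell\le L$. Then $\mathbb E\Lambda=H_L$.

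Let $N_\ell$ be the number of requests accepted from block $\ell$ on the unstopped input. For $w(\ell)=\ell$, inequality (6) shows that on the stopped input
$$\mathbb E[\mathrm{ALG}]\le\sum_\ell\Pr(\Lambda\ge\ell)\,\ell\,\mathbb EN_\ell=\sum_\ell\mathbb EN_\ell\le k/p.\tag{7}$$

### 4.2 Realizing forks in a network

For a sequence $\lambda$ of $n$ positive integers, define a directed graph $\Gamma(\lambda)$ with one source and one sink.

* If $n=1$, it is a single arc of the given length.
* If $n>1$, split $\lambda$ into its first $\lceil n/2\rceil$ terms $\lambda'$ and the remaining terms $\lambda''$. Join $\Gamma(\lambda')$ and $\Gamma(\lambda'')$ in series. Take $B$ copies of the result, identify their sources, and identify their sinks.

With $h=\lceil\log_2n\rceil$, this graph has at most $nB^h$ arcs.

We use sequences $\lambda=(\ell,1,\dots,1,\ell)$ with $n=D+1$ terms. All directed paths from the source to a given vertex have the same length. We can therefore label the vertices by times $\tau$, with $\tau(\text{source})=1-\ell$, so that $\tau$ increases along each arc by its length. The arc $u\to v$ represents a request from $u$ at time $\tau(u)$ to $v$ at time $\tau(v)$.

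Our networks are disjoint unions of such graphs, possibly with extra arcs from vertices labelled $D$ to new vertices, labelled consistently. Every arc ends at time at least $1$ and starts at time at most $D$. Define
$$d(u,v)=\min\{D,\operatorname{dist}(u,v)\},$$
where $\operatorname{dist}$ is the undirected shortest-path distance. This is a metric of diameter at most $D$.

Along any undirected walk, $\tau$ increases by at most the walk's length, with equality exactly when every arc is traversed forward. Hence an arc $u\to v$ of length $\ell$ has $d(u,v)=\min(D,\ell)$. It is thus a valid request, and its length equals its travel time when $\ell\le D$.

Any two arcs $r,r'$ satisfy $s_{r'}-e_r\le D-1$. So $r\prec r'$ is equivalent to $\operatorname{dist}(v_r,u_{r'})\le\tau(u_{r'})-\tau(v_r)$. By the observation about walks,
$$r\prec r'\iff\text{there is a directed path, possibly empty, from }v_r\text{ to }u_{r'}.$$

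It follows that the arcs of $\Gamma(\lambda)$ form a fork of depth at most $h=\lceil\log_2(D+1)\rceil$. Its parts $F_j$ and $S_j$ are the copies of $\Gamma(\lambda')$ and $\Gamma(\lambda'')$. By induction, following branch $j^*$, every sample contains a source-to-sink path.

### 4.3 Proof of the lower bounds in Theorem 2

**Fixed booking.** Take $\Gamma(1,\dots,1)$. At each vertex labelled $D$, attach arcs of lengths $2,\dots,L$ leading to new vertices.

Block $1$ is a sample of $\Gamma(1,\dots,1)$. By induction, it contains exactly one arc $r^*$ starting at time $D$, and this arc is presented last. For $\ell\ge2$, block $\ell$ consists of $k$ copies of the attached arc of length $\ell$ at the origin of $r^*$. The whole sequence is ordered by start time.

Take the antichain $C$ from Lemma 10, and add all the later blocks to it if $r^*\in C$. The added requests have the same origin and start time as $r^*$, and they precede no request. So $C$ remains an antichain. The later blocks are determined by block $1$, so the conditional probability bound of Lemma 10 also persists.

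By (7), $\mathbb E[\mathrm{ALG}]\le k/p$. Offline, all $k$ cars can serve $D$ unit rides leading to the origin of $r^*$, followed by a ride of length $\Lambda$. Thus $\mathbb E[\mathrm{OPT}]\ge k(D+H_L)$, and the ratio is at least
$$p\,(D+H_L).\tag{8}$$

**Flexible booking.** Take the disjoint union of the graphs $\Gamma(\ell,1,\dots,1,\ell)$ for $\ell=1,\dots,L$. Block $\ell$ is an independent sample of the $\ell$-th graph. All requests are booked, in this order, at time $1-L-D$. The lead times then lie between $D$ and $2D+L-1$.

Requests from different graphs are incomparable. The union of the antichains from Lemma 10 therefore has the required property, and (7) applies.

Offline, all cars follow a source-to-sink path in block $\Lambda$, earning $k(D-1+2\Lambda)$. The ratio is at least
$$p\,(D+2H_L-1).$$

As $B\to\infty$, we have $p\to1$. Together with Section 3, this proves Theorem 2. ∎

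Both networks have $O(LDB^h)$ stations. Taking $B=\lceil h/\varepsilon\rceil$ gives $p\ge1-\varepsilon$. So a number of stations quasipolynomial in $D$ already comes within a factor $1-\varepsilon$ of the exact ratio.

### 4.4 Proof of Theorem 4

For $L=1$ and constant $B$, the fixed-booking network above has $D^{O(\log B)}$ stations. By (8), its ratio is at least
$$(D+1)(1+1/B)^{-h}\ge\tfrac12(D+1)^{1-\log_2(1+1/B)}.$$
Choosing $B$ large proves the second assertion.

For the path, take $B=2$. We build a fork of depth $h$ inside any time window of length $T=4^h$ and any subpath of $2T$ edges. For $h=0$, use one unit ride.

For the inductive step, consider the time window $[0,4T]$ and a path of $8T$ edges. Call its leftmost $2T$ edges site $1$ and its rightmost $2T$ edges site $2$. On site $j$, place depth-$h$ forks $F_j$ during $[0,T]$ and $S_j$ during $[3T,4T]$.

Condition (a) is immediate. Condition (b) holds because the sites are $4T$ apart, while the gap between any two rides is less than $4T$. Condition (c) holds because a site can be crossed in time $2T$.

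By (c) and induction, every sample of the depth-$h$ fork contains a chain of $2^h$ requests. Thus $\mathrm{OPT}\ge k2^h$, while (6) gives $\mathbb E[\mathrm{ALG}]\le k(3/2)^h$. With $h=\lfloor\log_4(D/2)\rfloor$, the ratio is at least $(4/3)^h=\Omega(D^{1-\log_43})$. ∎

### 4.5 Proof of the lower bounds in Theorem 3

The bound $D+1$ follows from (8), using only unit-length requests.

The logarithmic bound uses nested intervals, as is standard in call control [10]. Let $h=\lfloor\log_2L\rfloor$. To *present* a time interval means to issue $k$ round trips occupying it, all at one fixed station.

Present $[0,2^h)$. Each presented interval of length greater than $1$ independently *splits* with probability $1/2$, in which case both its halves are presented. Use preorder, left half first, so that start times are nondecreasing.

The minimal presented intervals are disjoint. Their expected number satisfies $M_0=1$ and $M_h=\frac12+M_{h-1}$. Hence $\mathbb E[\mathrm{OPT}]\ge k(1+h/2)$.

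A dyadic interval $I$ is presented with probability $|I|2^{-h}$. Let $a_I$ be the expected number of its copies accepted, given that it is presented. The decisions on $I$ do not depend on whether $I$ or its descendants split. Conditioning on the event that the unit interval at slot $z$ is presented therefore gives $\sum_{I\ni z}a_I\le k$. Thus
$$\mathbb E[\mathrm{ALG}]=2^{-h}\sum_I|I|a_I=2^{-h}\sum_z\sum_{I\ni z}a_I\le k.\qquad∎$$

## 5. Deterministic algorithms: proof of Theorem 5

**Part 1.** Let $\rho$ be the relevant ratio from Theorem 1. Suppose the deterministic algorithm enters a stage in state $x$. Let $y_r$ be the probability that the randomized rule of Section 2.2, started in $x$, accepts $r$. This number is known when $r$ must be decided.

For each pair $(u,v)$, maintain the running sum $Y_{uv}$ of $y_r$ over this stage's requests from $u$ to $v$. Call a request *wanted* if it increases $\lceil Y_{uv}\rceil$. Accept a wanted request whenever (1) permits it. Let $G^*$ be the wanted set and $G$ the accepted set.

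Since $0\le y_r\le1$, the set $G^*$ contains exactly $\lceil Y_{uv}\rceil$ requests for each pair at the end of the stage. The function $S_\rho(\cdot,O)$ is nondecreasing and concave in the destination counts. Jensen's inequality and Section 2.2 therefore give $S_\rho(G^*,O)\ge|O|$.

The left side of (1) is convex and nondecreasing in $b$. So a subset of $G^*$ with $\lfloor Y_{uv}\rfloor$ requests for each pair is independent. As $G$ is a basis of $G^*$, it follows that $|G^*\setminus G|\le m^2$. Removing one request lowers $S_\rho$ by at most $\rho$. Hence
$$S_\rho(G,O)\ge|O|-\rho m^2\,\mathbf 1[G\ne G^*].$$

If $G\ne G^*$, then (1) is tight for $G$, so $|x|+|G|\ge k$. The sum of $|x|+|G|$ over all stages is at most $2\,\mathrm{ALG}$. So there are at most $2\,\mathrm{ALG}/k$ such stages. Summing (2) gives
$$\mathrm{OPT}\le\rho\,(1+2m^2/k)\,\mathrm{ALG}.$$

**Part 2.** The greedy algorithm accepts a basis in each stage, so $S_2(G,O)\ge|G|\ge|O|$. By Lemma 7 it is $2$-competitive.

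For the lower bound, repeat Section 2.3 with $\rho=2$. For a deterministic algorithm, $a_t$ and all $X_j$ are integers. If (5) failed for every $j$, then
$$a_t+1-X_j\le\tfrac12(a_t+1-X_{j-1})\qquad(1\le j\le m).$$
This would give $1\le a_t+1-X_m\le(k+1)2^{-m}<1$, a contradiction. The rest of the argument is unchanged.

**Part 3.** Let $y_r$ be the probability that the relevant algorithm of Section 3 accepts $r$. It can be computed online. That algorithm always accepts a safe set, so $\sum_{r:t\in J_r}y_r\le k$ for every slot $t$.

Put $\gamma=1-K/k$. For each type $(s,\ell)$, maintain the running sum of $\gamma y_r$ over requests with that start time and length. Accept a request exactly when it increases the ceiling of this sum. The resulting profit is at least $\gamma$ times the expected profit of the randomized algorithm.

A given slot lies in the padded intervals of at most $\sum_{\ell=1}^L(\ell+D)\le K$ types. Rounding adds less than one request per type. The slot therefore lies in at most $\gamma k+K=k$ accepted padded intervals, and the accepted set is safe. ∎

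By Parts 1 and 2, in the fixed-booking setting of Theorem 1 with round trips, the smallest fleet that beats ratio $2$ deterministically has between $2^m-1$ and $O(m^22^m)$ cars. With randomization, one car suffices.

## 6. What remains open

Theorem 1 determines the ratio without round trips only up to replacing $m$ by $m-1$. For unit fares, Theorem 3 leaves an additive gap of $O(\log L)$. Theorem 2 is exact for the worst network of a given diameter, and the correct exponent for a path lies between $1-\log_43$ and $1$. Lead times shorter than the diameter are outside our model.
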